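\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Conductance distribution of a disordered wire]{Singularities of the conductance distribution\\ of a disordered wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transmission eigenvalues of a disordered wire evolve with its length~$t$ according to the Dorokhov--Mello--Pereyra--Kumar equation, and their sum is the conductance~$g$. Muttalib, W\"olfle, Garc\'ia-Mart\'in, and Gopar predicted that the density of~$g$ has a discontinuous derivative near~$g=1$. We find all singular points of this density, for every length, every Dyson index~$\beta\ge1$, and every number of channels. In the thick wire limit the density is infinitely differentiable, and it fails to be real analytic exactly at the nonnegative integers. For~$\beta=1,2,4$, at distance~$\eps$ to the right of each of these points it differs from its analytic continuation from the left by $\pm\exp(-(1+o(1))|\log\eps|^3/(12\beta t^2))$. The proof uses a Laplace representation of the joint density of the eigenvalues and a deformation of contours that is uniform in the number of channels.
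\end{abstract}

\maketitle

\section{Introduction}
The conductance of a phase-coherent disordered sample is a random variable that does not self-average, so a theory of such samples has to describe its whole distribution. For wires, the standard model is the diffusion of transmission eigenvalues introduced by Dorokhov~\cite{Dorokhov} and by Mello, Pereyra, and Kumar~\cite{MPK}, known as the DMPK equation. The physical theory is reviewed in Beenakker~\cite{Beenakker}. The relation to microscopic Hamiltonians is studied in Bachmann and De Roeck~\cite{BD} and in Bachmann, Butz, and De Roeck~\cite{BBD}.

In the unitary class, $\beta=2$, the joint density of the eigenvalues was found by Beenakker and Rejaei~\cite{BR}, and the correlation functions by Frahm~\cite{Frahm}. More recently, Wang and Wolfs~\cite{WW} studied the local statistics and conductance fluctuations of this ensemble. The density of the conductance~$g$ is harder to reach, since~$g$ is a sum over all eigenvalues, whose number tends to infinity in the regime of physical interest.

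This density is approximately Gaussian for short wires and approximately log-normal for long ones. In between it develops a sharp feature at~$g=1$. The feature appears in the saddle point calculations of Muttalib and W\"olfle~\cite{MW} and of Gopar, Muttalib, and W\"olfle~\cite{GMW}, and in simulations; see Garc\'ia-Mart\'in and S\'aenz~\cite{GS} and the review by Marko\v{s}~\cite{Markos}. Muttalib, W\"olfle, Garc\'ia-Mart\'in, and Gopar~\cite{MWGG} predicted that it is a true singularity, at which the first derivative of the density jumps; see also~\cite{MWG}. These calculations are approximate, and different approximations give different types of singularity. As far as we know, it has remained undecided whether the exact density for a wire with many channels is singular at all, and if so, where and in what way.

We answer these questions in Theorem~\ref{main}. The singularity at~$g=1$ exists, but no derivative jumps there. There is a singularity at every other nonnegative integer too, and there are no others. This holds at every length, including the metallic regime, and in all three symmetry classes. We also compute the size of the singular part.

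No solution formula for the DMPK equation is used. Instead, we pass to Laplace-dual variables and show that the joint density, divided by a power of the Vandermonde determinant, is holomorphic in a product of half-planes, with bounds independent of the number of channels. The characteristic function of~$g$ then becomes a contour integral, which splits into one term for each integer.

The paper is arranged as follows. \textbf{Section~\ref{s2}} defines the model. \textbf{Section~\ref{s3}} states the results, and \textbf{Section~\ref{s4}} compares them with earlier work. The proofs occupy \textbf{Sections~\ref{s5}--\ref{s9}}. In \textbf{Section~\ref{s5}} we estimate the diffusion and construct the thick wire limit. In \textbf{Section~\ref{s6}} we obtain the Laplace representation. In \textbf{Section~\ref{s7}} we isolate the contribution of each integer, and in \textbf{Section~\ref{s8}} we find its asymptotics. \textbf{Section~\ref{s9}} completes the argument.

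\section{The diffusion of transmission eigenvalues}\label{s2}
Fix a real number~$\beta\ge1$; the physical values are~$1$, $2$, and~$4$. For a wire with~$N$ channels, set
\[
W=\{x\in\R^N:\ 0<x_1<\dots<x_N\},\qquad J(x)=\prod_{i<j}|x_j-x_i|^\beta .
\]
The DMPK equation is the forward equation of the diffusion~$\lambda=(\lambda_1,\dots,\lambda_N)$ with generator
\begin{equation}\label{gen}
L=\frac1{J(\lambda)}\sum_{j=1}^N\frac{\partial}{\partial\lambda_j}\,\lambda_j(1+\lambda_j)J(\lambda)\frac{\partial}{\partial\lambda_j},
\end{equation}
started at~$\lambda=0$. The time~$t$ is twice the length of the wire divided by the localization length, which is~$\beta N+2-\beta$ mean free paths~\cite{Beenakker}. The transmission eigenvalues and the conductance are
\begin{equation}
T_j=\frac1{1+\lambda_j(t)},\qquad g_N=\sum_{j=1}^NT_j .
\end{equation}

In the coordinates~$r_j\ge0$ given by~$\lambda_j=\sinh^2(r_j/2)$, the diffusion solves
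\begin{equation}\label{sde}
dr_i=\sqrt2\,dB_i+\Big(\coth r_i+\frac\beta2\sum_{j\ne i}\Big[\coth\frac{r_i-r_j}2+\coth\frac{r_i+r_j}2\Big]\Big)ds,
\end{equation}
where the~$B_i$ are independent standard Brownian motions. Up to a time change by the factor~$2$, this is the radial Heckman--Opdam process of type~$C_N$ with multiplicities~$\beta/2$ and~$1/2$. We use the following known facts.

\begin{thm}\label{known}
From any point of~$\overline W$, equation~\eqref{sde} has a unique strong solution, defined for all times. Each term of the drift is locally integrable in time, and~$r(s)\in W$ for all~$s>0$. The distance between two solutions driven by the same noise is non-increasing. The transition semigroup~$P_s$ is symmetric with respect to~$J(\lambda)\,d\lambda$.
\end{thm}
\begin{proof}
See Schapira~\cite[Sections 2 and 4]{Schapira}. Existence and uniqueness for the DMPK equation are also proved in Butz~\cite{Butz}.
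\end{proof}

Throughout, $t>0$ is fixed, and random variables written without a time argument are taken at time~$t$. Constants~$C,c>0$ depend only on~$\beta$, $t$, and their subscripts. In particular, they do not depend on~$N$ unless this is indicated.

\section{Main result}\label{s3}
The \emph{thick wire limit} is the limit~$N\to\infty$ at fixed~$t$.

\begin{prop}\label{limit}
Drive the equations~\eqref{sde} for all~$N$ by the same sequence~$B_1,B_2,\dots$. Then~$g_N$ increases almost surely to a finite limit~$g_\infty$.
\end{prop}

Set
\begin{equation}
\kappa_n=n+\frac{\beta n(n-1)}2,\qquad \theta=\frac1{12\beta t^2}.
\end{equation}

\begin{thm}\label{main}
Let~$\beta\ge1$, $t>0$, and~$N\in\{1,2,\dots,\infty\}$. Then~$g_N$ has a density~$p_N$ with the following properties.
\begin{enumerate}
\item[(i)] The density~$p_N$ is infinitely differentiable on~$\R\setminus\{N\}$. In particular, $p_\infty\in C^\infty(\R)$.
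\item[(ii)] The points at which~$p_N$ is not real analytic are exactly the integers~$n$ with~$0\le n\le N$.
\item[(iii)] For each integer~$n\ge0$ there are~$d>0$, a real analytic function~$A_n$ on~$(-d,d)$, and a smooth function~$q_n\ge0$ on~$[-d,d]$ that vanishes on~$[-d,0]$, such that for~$|\eps|<d$
\begin{equation}\label{local}
p_\infty(n+\eps)=A_n(\eps)+\cos(\pi\kappa_n)\,q_n(\eps)+\frac{\sin(\pi\kappa_n)}{\pi}\ \mathrm{p.v.}\!\int_0^d\frac{q_n(\sigma)}{\sigma-\eps}\,d\sigma .
\end{equation}
Moreover,
\begin{equation}\label{asym}
\log q_n(\eps)=-(\theta+o(1))\log^3\frac1\eps,\qquad \eps\downarrow0 .
\end{equation}
\end{enumerate}
\end{thm}

In the physical cases the statement takes a simpler form.

\begin{cor}\label{cor}
Let~$\beta\in\{1,2,4\}$, and let~$n\ge0$ be an integer. The restriction of~$p_\infty$ to~$(n-1,n)$ extends to a function~$\widetilde p_n$ that is real analytic at~$n$, and
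\[
p_\infty(n+\eps)-\widetilde p_n(n+\eps)=(-1)^{\kappa_n}\exp\Big(-\frac{1+o(1)}{12\beta t^2}\log^3\frac1\eps\Big),\qquad\eps\downarrow0 .
\]
\end{cor}

\section{Comments on Theorem~\ref{main} and related works}\label{s4}
\subsection{}
The prediction of~\cite{MWGG} is a jump of the first derivative at a point close to~$g=1$. That paper contrasts this with a two-eigenvalue model, whose singularity is infinitely flat, and argues that a wire with many channels behaves differently. Theorem~\ref{main} confirms that there is a singularity and places it exactly at~$g=1$. It also shows that for~$N\ge2$, and for~$N=\infty$, the predicted jump does not occur. Since~$\kappa_1=1$, the density falls below its analytic continuation to the right of~$1$, which agrees with the observed cut-off.

The theorem concerns a fixed~$t$. It is compatible with a density that changes very quickly near~$g=1$ when~$t$ is large, and we make no claim about the limit~$t\to\infty$. Nor do we treat microscopic models or samples of higher dimension.

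\subsection{}
For chaotic cavities the conductance density is known to have singularities of finite order at the integers; see Sommers, Wieczorek, and Savin~\cite{SWS}. The geometric reason is the same here. The hyperplane~$g=n$ passes through a vertex of the simplex~$1\ge T_1\ge\dots\ge T_N\ge0$, at which~$n$ channels are open and the others are closed. In a wire, closing a channel is extremely unlikely, and this makes the singularity flat. The main difficulty is to show that the singularity neither disappears nor spreads to other points when infinitely many channels must be closed.

\subsection{}
For~$n=0$ we have~$\widetilde p_0=0$, so Corollary~\ref{cor} describes the density at small conductance. At fixed length this tail is thinner than log-normal. The constant~$\theta$ has a simple explanation. The particle~$r_j$ is typically near~$\beta jt$, and moving all particles beyond~$\ell$ costs about $\sum_j(\ell-\beta jt)_+^2/(4t)\approx\theta\ell^3$. Lemma~\ref{tails} makes this precise.

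\subsection{}
Several ideas in the proof have precedents. For~$N=1$, the representation in Section~\ref{s6} is the planar form of Bougerol's identity~\cite{Bougerol}; a Hermitian matrix version of that identity is due to Assiotis~\cite{Assiotis}. We obtain the representation by intertwining two diffusions, in the spirit of Rogers and Pitman~\cite{RP}. Differential identities like those in Lemma~\ref{intertwine} go back to the theory of hypergeometric functions of two vector arguments; see Baker and Forrester~\cite{BF1}. The positivity that we need is a theorem of R\"osler~\cite{R1}. The splitting in Section~\ref{s7} is modeled on the expansion of an exponential integral over a polytope into vertex contributions, as in Brion~\cite{Brion}.

\section{Estimates for the diffusion and proof of Proposition~\ref{limit}}\label{s5}
We first record a bound that does not depend on the starting point.

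\begin{lem}\label{down}
Let~$X$ be a non-explosive diffusion with generator~$\mathcal A$. Let~$V\ge0$ be a smooth function such that $e^{-V}\mathcal Ae^V\le1-bV^{1+\eta}$, where~$b,\eta>0$. Then
\[
\E\, e^{V(X(t))}\le2\exp\big(t+2(b\eta t/2)^{-1/\eta}\big).
\]
\end{lem}
\begin{proof}
The function~$z(s)=(b\eta s/2)^{-1/\eta}$ satisfies~$z'=-\frac b2z^{1+\eta}$. Put~$f=\exp(V-2z(s)-s)$, so that~$f=0$ at~$s=0$. Then
\[
(\partial_s+\mathcal A)f\le b(z^{1+\eta}-V^{1+\eta})f\le bz^{1+\eta}e^{-z}=2(e^{-z})',
\]
as one sees by treating~$V\ge z$ and~$V<z$ separately. Thus~$f(s,X(s))-2e^{-z(s)}$ is a local supermartingale that is bounded below and starts at zero. Hence~$\E f(t,X(t))\le2$.
\end{proof}

Write~$v_j=1+\beta(j-1)\ge j$. For~$f=\sum_jf_j(\lambda_j)$ and~$\psi_j(\lambda)=\lambda(1+\lambda)f_j'(\lambda)$, formula~\eqref{gen} gives
\begin{equation}\label{Lf}
Lf=\sum_j\psi_j'(\lambda_j)+\beta\sum_{i<j}\frac{\psi_j(\lambda_j)-\psi_i(\lambda_i)}{\lambda_j-\lambda_i}.
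\end{equation}
Also, $e^{-V}Le^V=LV+|\nabla V|^2$, where the gradient is taken in the~$r$-coordinates. For~$0<a\le1/2$ and~$\rho\ge2$, set
\[
S_a=\sum_je^{-ar_j},\qquad G_\rho=\sum_j\min\Big\{1,\frac\rho{1+\lambda_j}\Big\}.
\]

\begin{lem}\label{moments}
We have
\begin{equation}\label{LS}
LS_a\le-a(1-a)\sum_jv_je^{-ar_j}.
\end{equation}
If~$K\ge1$, $a\le1/(16K)$, and~$\rho\ge2$, then
\begin{equation}\label{expmom}
\E\, e^{KS_a^2}\le e^{C_K/a^2},\qquad \E\, e^{KG_\rho^2}\le e^{C_K\log^2\rho}.
\end{equation}
\end{lem}
\begin{proof}
For~$f_j=e^{-ar}$ we have~$\psi_j=-\frac a2e^{-ar}\sinh r$, and so
\[
\frac{d\psi_j}{d\lambda}=-a(\coth r-a)e^{-ar}\le-a(1-a)e^{-ar}.
\]
Now~\eqref{LS} follows from~\eqref{Lf} and the mean value theorem.

Since~$S_a^2\le\sum_j(2j-1)e^{-ar_j}$, we get~$LS_a\le-aS_a^2/4$. Also~$|\nabla S_a|^2\le a^2S_a$. For~$V=KS_a^2$ these bounds give
\[
e^{-V}Le^V\le-\frac{Ka}2S_a^3+2Ka^2S_a+4K^2a^2S_a^3\le1-\frac{a}{8\sqrt K}V^{3/2}.
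\]
Lemma~\ref{down} yields the first estimate in~\eqref{expmom}.

Finally, $(1+\lambda_j)^{-1}\le4e^{-r_j}$ implies~$G_\rho\le(4\rho)^aS_a$. Take~$a$ to be the smaller of~$1/(16e^2K)$ and~$1/\log(4\rho)$. Then~$G_\rho\le eS_a$, and the second estimate follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limit}]
The drift in~\eqref{sde} is the gradient of a concave function on the convex set~$W$. The off-diagonal entries of its Jacobian are
\[
\frac\beta4\Big(\sinh^{-2}\frac{r_i-r_j}2-\sinh^{-2}\frac{r_i+r_j}2\Big)\ge0 .
\]
Let~$z_i$, $i\le N$, be the position of particle~$i$ in the system with~$N+1$ particles minus its position in the system with~$N$ particles. The extra particle adds a negative term to the drift of each of the others. Therefore~$z'\le Az$ componentwise, where~$A=A(s)$ is an average of Jacobians. This matrix is negative semidefinite and has nonnegative off-diagonal entries. Writing~$z=z_+-z_-$, we obtain
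\[
\tfrac12\big(|z_+|^2\big)'\le\langle z_+,Az_+\rangle-\langle z_+,Az_-\rangle\le0 .
\]
Hence~$z\le0$, and~$g_{N+1}\ge g_N$. The limit is finite because~$\E g_N\le4\,\E S_{1/16}\le C$.
\end{proof}

\begin{lem}\label{tails}
Let~$\ell=\log(1/\eps)\ge1$.
\begin{enumerate}
\item[(a)] For fixed~$n\ge0$,
\[
\limsup_{N\to\infty}\Prob(T_{n+1}\le\eps)\le\exp(-\theta\ell^3+C_n\ell^2).
\]
For fixed finite~$N>n$, we have~$\Prob(T_{n+1}\le\eps)=O(\eps^M)$ for every~$M$.
\item[(b)] As~$\eps\downarrow0$, we have~$\inf_N\Prob(g_N\le\eps)\ge\exp(-(\theta+o(1))\ell^3)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let~$b_1\ge\dots\ge b_N\ge0$ and~$Y=\sum_jb_j\log(1+\lambda_j)$. In~\eqref{Lf} we have~$\psi_j=b_j\lambda$, so the~$(i,j)$ quotient is at most~$b_j$. Thus~$LY\le\sum_jb_jv_j$ and~$|\nabla Y|^2\le\sum_jb_j^2$. It follows that $\E e^Y\le\exp(t\sum_j(b_jv_j+b_j^2))$, and so
\[
\Prob(T_{n+1}\le\eps)\le\exp\Big(t\sum_j(b_jv_j+b_j^2)-\ell\sum_{j>n}b_j\Big).
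\]
The choice~$b_j=M$ for~$j\le n+1$, and~$b_j=0$ otherwise, gives the second claim. For the first, take~$b_j=(\ell-tv_j)_+/(2t)$ and~$N\ge\ell/t$. The exponent is then at most
\[
\frac{n\ell^2}{2t}-\frac1{4t}\sum_{j\ge1}(\ell-tv_j)_+^2\le\frac{n\ell^2}{2t}-\theta(\ell-t)_+^3 .
\]

(b) Fix~$a\in(0,1/16]$ and~$\tau\in(0,t)$. Lemma~\ref{moments}, applied at time~$\tau$, gives~$\E S_a(\tau)\le C_1$ with~$C_1=C_1(a,\tau)$. For~$v>0$, let~$\mathbb Q$ be the Girsanov measure that adds the constant drift~$h_j=(v-(1-a)v_j)_+$ to~$r_j$ during the interval~$[\tau,t]$. Under~$\mathbb Q$ the variable~$\log(d\mathbb Q/d\Prob)$ is Gaussian with mean~$I$ and variance~$2I$, where
\[
I=\frac{t-\tau}4\sum_jh_j^2\le\frac{t-\tau}4\Big(v^2+\frac{v^3}{3(1-a)\beta}\Big).
\]
By~\eqref{LS}, the drift of~$S_a$ under~$\mathbb Q$ on~$[\tau,t]$ is at most~$-avS_a$. So~$\E_{\mathbb Q}S_a\le C_1e^{-av(t-\tau)}$. Since~$g_N\le4S_a^{1/a}$, Markov's inequality shows that
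\[
g_N\le4(4C_1)^{1/a}e^{-v(t-\tau)}
\]
with~$\mathbb Q$-probability at least~$3/4$. Choose~$v$ so that the right-hand side equals~$\eps$. Then~$v=(\ell+O(1))/(t-\tau)$. By Chebyshev's inequality, $\log(d\mathbb Q/d\Prob)\le I+\sqrt{8I}$ with~$\mathbb Q$-probability at least~$3/4$. Hence, uniformly in~$N$,
\[
\Prob(g_N\le\eps)\ge\tfrac12e^{-I-\sqrt{8I}}\ge\exp\Big(-\frac{(1+o(1))\ell^3}{12(1-a)\beta(t-\tau)^2}\Big).
\]
Since~$a$ and~$\tau$ can be arbitrarily small, (b) follows.
\end{proof}

\section{Laplace representation of the joint density}\label{s6}
In Sections~\ref{s6}--\ref{s8} the number~$N$ is finite. We write~$\one=(1,\dots,1)$.

\begin{prop}\label{H}
The law of~$\lambda(t)$ on~$W$ is~$H(x)J(x)\,dx$, where~$H$ is holomorphic on the set $\{\re z_j>-1/2\text{ for all }j\}$ and positive at its real points. Moreover:
\begin{enumerate}
\item[(a)] $|H(z)|\le H(x)$ whenever~$\re z_j\ge x_j>-1/2$ for all~$j$;
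\item[(b)] for~$0<\delta\le1/4$ and every measurable~$\Psi\ge0$,
\[
\int_W\Psi(x)H(x-\delta\one)J(x)\,dx\le C\big(\E\,\Psi(\lambda)^{1/(1-2\delta)}\big)^{1-2\delta}.
\]
\end{enumerate}
\end{prop}

We recall the facts from Dunkl theory that we need; they are collected in R\"osler~\cite[Sections 2, 3, and 5]{R2}. Let~$\sigma_{ij}$ exchange the variables~$i$ and~$j$, and let
\[
D_i=\partial_i+\frac\beta2\sum_{j\ne i}\frac{1-\sigma_{ij}}{\lambda_i-\lambda_j}.
\]
The Dunkl kernel~$E(u,\lambda)$ is entire and satisfies~$D_iE=u_iE$ and~$E(u,0)=1$. It is unchanged when its two arguments are exchanged or permuted simultaneously, and~$E(su,\lambda)=E(u,s\lambda)$ for scalars~$s$. Let~$F(u,\lambda)$ be the average of~$E(-u,\lambda)$ over the permutations of~$\lambda$. For~$u\in(0,\infty)^N$, put~$U=\sum_iu_i$ and~$\mu=1+\beta(N-1)/2$. Then
\begin{equation}\label{pos}
F(u,\lambda)=\int e^{-\langle\xi,\lambda\rangle}\,\pi_u(d\xi),\qquad \int_WF(u,\lambda)J(\lambda)\,d\lambda=Z\prod_iu_i^{-\mu}.
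\end{equation}
Here~$Z>0$ does not depend on~$u$, and~$\pi_u$ is a probability measure on the convex hull of the permutations of~$u$. The first formula is from~\cite{R1}. The second is Macdonald's Laplace integral; see~\cite{BF2} and~\cite[Section 5]{R2}. On the support of~$\pi_u$ we have~$\xi_i\ge0$ and~$\sum_i\xi_i=U$.

Define~$\mathcal K(u,\lambda)=Z^{-1}\prod_iu_i^\mu\,F(u,\lambda)$. This is a probability density in~$\lambda$ with respect to~$J\,d\lambda$ on~$W$. Define also
\begin{equation}\label{dual}
\mathcal L=\sum_iu_i^2(\partial_i^2-\partial_i)+\beta\sum_{i\ne j}\frac{u_iu_j}{u_i-u_j}\,\partial_i .
\end{equation}
Superscripts will indicate the variables on which an operator acts.

\begin{lem}\label{intertwine}
We have~$L^\lambda\mathcal K=\mathcal L^u\mathcal K$.
\end{lem}
\begin{proof}
Write~$L=L_0+L_1$, where~$L_0$ and~$L_1$ are obtained from~\eqref{gen} by replacing~$\lambda_j(1+\lambda_j)$ with~$\lambda_j$ and~$\lambda_j^2$, respectively. For symmetric~$f$ we have~$D_if=\partial_if$ and
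\[
D_i^2f=\partial_i^2f+\frac\beta2\sum_{j\ne i}\frac{\partial_if-\partial_jf}{\lambda_i-\lambda_j}.
\]
Hence, on symmetric functions,
\[
L_0=\sum_i\lambda_iD_i^2+\mu\sum_iD_i,\qquad
L_1=\sum_i(\lambda_i^2D_i^2+2\lambda_iD_i)+\frac\beta2\sum_{i\ne j}(\lambda_i+\lambda_j)D_i .
\]
Apply these expressions, which commute with permutations, to~$E(-u,\lambda)$. The second multiplies it by a polynomial that is symmetric under~$u\leftrightarrow\lambda$. The first multiplies it by~$\sum_i\lambda_iu_i^2-\mu U$, which is also the effect of~$-\sum_iu_i^2D_i^u-\mu U$. Averaging over permutations gives
\[
L^\lambda F=\Big(L_1^u-\sum_iu_i^2\partial_{u_i}-\mu U\Big)F .
\]
The function~$h=\prod_iu_i^{-\mu}$ is annihilated both by~$L_1^u$ and by~$\sum_iu_i^2\partial_{u_i}+\mu U$. Substituting~$F=Zh\mathcal K$, we find that
\[
L^\lambda\mathcal K=\Big(L_1^u-\sum_i(2\mu u_i+u_i^2)\partial_{u_i}\Big)\mathcal K .
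\]
The operator on the right is~\eqref{dual}.
\end{proof}

\begin{lem}\label{dualproc}
From any point of~$\{u_1>\dots>u_N>0\}$, the diffusion with generator~$\mathcal L$ stays in this set for all times. It satisfies~$\E e^{U(t)/2}\le C$, with~$C$ independent of the starting point.
\end{lem}
\begin{proof}
Clearly~$\mathcal LU=-\sum_iu_i^2$. In the variables~$\alpha_i=1/u_i$ we have~$\mathcal L=L_1^\alpha+\sum_i\partial_{\alpha_i}$. This gives~$\mathcal L\sum_i\alpha_i=N+2\mu\sum_i\alpha_i$ and
\[
\mathcal L\sum_{i<j}\log|\alpha_i-\alpha_j|=(\beta-1)\sum_{i\ne j}\frac{\alpha_i^2}{(\alpha_i-\alpha_j)^2}+2\binom N2+2\beta\binom N3\ge0 .
\]
Therefore the function
\[
\Lambda=U+\sum_i\alpha_i+\sum_{i<j}\big(\alpha_i+\alpha_j-\log|\alpha_i-\alpha_j|\big)
\]
satisfies~$\mathcal L\Lambda\le C_N\Lambda$. It is positive and has compact sublevel sets in the open chamber, so the diffusion never leaves the chamber.

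Next put~$y_j=\sqrt{u_j}$ and~$V=\frac12\sum_j(y_j^2+y_j)\ge U/2$. We compute
\[
\mathcal L\sum_jy_j=-\sum_j\Big(\frac{y_j}4+\frac{y_j^3}2\Big)-\frac\beta2\sum_{i<j}\frac{y_iy_j}{y_i+y_j}\le-\sum_j\Big(\frac{jy_j}4+\frac{y_j^3}2\Big).
\]
Also~$\sum_ju_j^2(\partial_jV)^2=\sum_j(y_j^4/4+y_j^3/4+y_j^2/16)$. Using~$y^2\le y^4+y$, we obtain
\[
e^{-V}\mathcal Le^V\le-\Sigma/16,\qquad \Sigma=\sum_j(y_j^4+jy_j).
\]
For~$R\ge1$ we have~$y^2+y\le2(Ry+y^4/R^2)$ and~$y\le R+y^4/R^3$. Splitting the sum at~$j=R^3$ gives~$\sum_jy_j\le R^4+\Sigma/R^3$. Hence~$V\le R^5+2\Sigma/R^2$. With~$R=(1+\Sigma)^{1/7}$ this reads~$V\le3(1+\Sigma)^{5/7}$. Lemma~\ref{down} now applies with~$\eta=2/5$ and an absolute constant~$b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{H}]
Fix a point~$u^0$ of the chamber. Start the diffusion of Lemma~\ref{dualproc} at~$u^0/\eps$, and set~$H_s^\eps(\lambda)=\E\,\mathcal K(u(s),\lambda)$.

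By~\eqref{pos}, $|\mathcal K(u,\lambda)|\le Z^{-1}\prod_iu_i^\mu\exp(-U\min_j\re\lambda_j)$. Thus~$\mathcal K$ is bounded in~$u$, locally uniformly in~$\lambda$ with~$\re\lambda_j>0$. By Cauchy's estimates, so are its~$\lambda$-derivatives. It\^o's formula and Lemma~\ref{intertwine} then give~$\partial_sH^\eps_s=LH_s^\eps$ on~$W$.

It follows that~$H^\eps_{t-s}(\lambda(s))$, $0\le s\le t$, is a nonnegative local martingale for any starting point in~$W$. So~$H_t^\eps\ge P_tH_0^\eps$. Both sides have integral~$1$ against~$J\,d\lambda$, by the symmetry of~$P_t$, and therefore they agree almost everywhere. In other words, $H_t^\eps J$ is the density at time~$t$ of the DMPK diffusion with initial density~$H_0^\eps J$. By scaling, the initial law tends to~$\delta_0$ as~$\eps\to0$. By the contraction property in Theorem~\ref{known}, $H_t^\eps J\,d\lambda$ tends weakly to the law of~$\lambda(t)$ started at zero.

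By~\eqref{pos}, $H_t^\eps$ is the Laplace transform of a positive measure on~$[0,\infty)^N$. Moreover, $F(u,x-\frac12\one)=e^{U/2}F(u,x)$, so
\begin{equation}\label{half}
\int_WH_t^\eps(x-\tfrac12\one)J(x)\,dx=\E e^{U(t)/2}\le C .
\end{equation}
Since~$H_t^\eps$ is non-increasing in each variable, \eqref{half} bounds it on compact subsets of~$(-1/2,\infty)^N$, uniformly in~$\eps$. Being a Laplace transform, it is then holomorphic on~$\{\re z_j>-1/2\}$, satisfies~(a), and is log-convex at real points.

By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function~$H$. The limit inherits~(a), log-convexity, and, by Fatou's lemma, the bound~\eqref{half}. The law of~$\lambda(t)$ is~$HJ\,dx$. If~$H$ vanished at a real point, then by~(a) it would vanish identically. Finally, (b) follows from $H(x-\delta\one)\le H(x)^{1-2\delta}H(x-\frac12\one)^{2\delta}$, H\"older's inequality, and~\eqref{half}.
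\end{proof}

\section{Reduction to contributions of the integers}\label{s7}
For~$\rho\ge2$, define a continuous path~$\gamma_\rho$ on~$[0,\infty)$ by
\[
\gamma_\rho(x)=\begin{cases}(-1+i)x,&0\le x\le1/8,\\ x+i\min\{1+x,\,(2\rho-1-x)_+\},&x\ge1,\end{cases}
\]
and by linear interpolation on~$[1/8,1]$. Let~$\gamma_*$ coincide with~$\gamma_2$ on~$[1/8,\infty)$, and let
\[
\gamma_*(x)=-x+i(2x-1/8)_+,\qquad0\le x\le1/8 .
\]
Thus~$\gamma_*(x)=-x$ for~$x\le1/16$, and~$\gamma_*(x)=x$ for~$x\ge3$. Below, $\gamma$ is any of these paths, with the convention~$\rho=2$ for~$\gamma_*$. Each path is~$3$-Lipschitz and satisfies
\begin{equation}\label{path}
\begin{gathered}
\im\gamma\ge0,\qquad x-\tfrac14\le\re\gamma(x)\le x,\qquad|\gamma(x)-x|\le\rho,\\
\gamma(x)=x\quad\text{for }1+x\ge2\rho .
\end{gathered}
\end{equation}
All the paths agree at~$0$, $1/8$, and~$1$. For~$x\in W$, set
\[
g_\gamma(x)=\sum_j\frac1{1+\gamma(x_j)},\qquad
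\omega_\gamma(x)=H\big(\gamma(x_1),\dots,\gamma(x_N)\big)\prod_{i<j}\big(\gamma(x_j)-\gamma(x_i)\big)^\beta\prod_j\gamma'(x_j),
\]
with arguments taken in~$(-\pi,\pi]$. Note that~$\im g_\gamma\le0$. For~$0\le n\le N$, let
\[
W_n=\{x\in W:\ x_n<1/8,\ x_{n+1}>1\}.
\]
Here and below, conditions on~$x_0$ or~$x_{N+1}$ are omitted.

\begin{lem}\label{weight}
We have~$|\omega_\gamma(x)|\le e^{8\beta G_\rho(x)^2}H(x-\frac14\one)J(x)$. Consequently, for~$\Psi\ge0$,
\begin{equation}\label{key}
\int_W\Psi\,|\omega_\gamma|\,dx\le C\big(\mathcal M_\rho\,\E\,\Psi(\lambda)^4\big)^{1/4},
\end{equation}
where
\[
\mathcal M_\rho=\E e^{32\beta G_\rho^2}\le\min\{e^{C\log^2\rho},\,e^{32\beta N^2}\}.
\]
\end{lem}
\begin{proof}
Let~$\chi_j=\min\{1,\rho/(1+x_j)\}$, so that~$G_\rho(x)=\sum_j\chi_j$. We claim that for~$i<j$
\[
\Big|\frac{\gamma(x_j)-\gamma(x_i)}{x_j-x_i}\Big|\le1+16\chi_i\chi_j .
\]
If~$1+x_i\ge2\rho$, the quotient is~$1$. Otherwise~$\chi_i\ge1/2$. If in addition~$1+x_j\le4\rho$, then~$\chi_j\ge1/4$, and the Lipschitz bound suffices. If~$1+x_j>4\rho$, then by~\eqref{path} the quotient is at most~$1+\rho/(x_j-x_i)\le1+2\chi_j$. This proves the claim. Similarly, $|\gamma'(x_j)|\le1+8\chi_j^2$.

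Multiplying these bounds and using Proposition~\ref{H}(a) gives the first assertion. The rest follows from Proposition~\ref{H}(b) with~$\delta=1/4$, the Cauchy--Schwarz inequality, and~\eqref{expmom}.
\end{proof}

\begin{lem}\label{cauchy}
For every complex~$w$, we have~$\E e^{-wg_N}=\int_We^{-wg_\gamma}\omega_\gamma\,dx$. The entire functions
\[
\phi_n(w)=\int_{W_n}e^{-w(g_\gamma-n)}\omega_\gamma\,dx,\qquad0\le n\le N,
\]
do not depend on the choice of~$\gamma$.
\end{lem}
\begin{proof}
For the first statement, let~$\gamma^s$, $0\le s\le1$, interpolate linearly between the identity and~$\gamma$. For the second, let it interpolate between two of our paths. Suppose that~$0<s<1$ and~$x<x'$. Then~$\gamma^s(x')-\gamma^s(x)$ has positive real part if~$x'>1$. If~$x'\le1$, it has positive imaginary part, provided one of the two paths is some~$\gamma_\rho$. The pair consisting of the identity and~$\gamma_*$ is handled by passing through~$\gamma_2$. So the form
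\[
e^{-w\sum_j(1+z_j)^{-1}}H(z)\prod_{i<j}(z_j-z_i)^\beta\,dz_1\wedge\dots\wedge dz_N
\]
is holomorphic, hence closed, near the points~$z_j=\gamma^s(x_j)$. Its limits at~$s=0,1$ have the stated branches.

Restrict~$W$, or~$W_n$, by the conditions~$x_{j+1}-x_j>\eta$ and~$x_N<R$, with~$R$ large. Apply Stokes' theorem to the product of this set with~$[\eta,1-\eta]$. On a side face where a coordinate equals~$0$ or~$R$, or, for~$W_n$, equals~$1/8$ or~$1$, the corresponding~$z_j$ is constant and the form vanishes. The remaining side faces contribute~$O(\eta^\beta)$. Let~$\eta\to0$ and then~$R\to\infty$. The last limit is justified by~\eqref{key} and the boundedness of~$g_\gamma$.
\end{proof}

On~$W_n$ we write~$g_\gamma-n=\sum_j\tau_j$, where
\[
\tau_j=\frac{-\gamma(x_j)}{1+\gamma(x_j)}\quad(j\le n),\qquad\tau_j=\frac1{1+\gamma(x_j)}\quad(j>n).
\]
Since~$\arctan(1/7)<\pi/12$, the definition of the paths gives
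\begin{equation}\label{args}
\arg\tau_j\in[-\pi/3,0]\quad\text{for all }j\text{ and all }\gamma .
\end{equation}
If~$\gamma=\gamma_\rho$ and~$1+x_j\le\rho$, then more precisely~$\arg\tau_j\in[-\pi/3,-\pi/4]$.

\begin{lem}\label{sector}
For~$0\le\arg w\le3\pi/4$ we have~$\sum_{n=0}^N|\phi_n(w)|\le\exp(C\log^2(2+|w|))$.
\end{lem}
\begin{proof}
Use~$\gamma_\rho$ with~$\rho=2+|w|$. If~$1+x_j\le\rho$, then~$\re(w\tau_j)\ge0$. Otherwise~$|w\tau_j|\le\rho/(1+x_j)$. So~$|e^{-w(g_\gamma-n)}|\le e^{G_\rho}$ on~$W_n$. The sets~$W_n$ are disjoint and~$\E e^{4G_\rho}\le e\mathcal M_\rho$, so~\eqref{key} gives the result.
\end{proof}

For~$\im z>0$ and~$\im\zeta>0$, define
\begin{equation}\label{mn}
m(z)=\E\frac1{g_N-z},\qquad m_n(\zeta)=\int_0^{i\infty}e^{w\zeta}\phi_n(w)\,dw=\int_{W_n}\frac{\omega_\gamma\,dx}{g_\gamma-n-\zeta}.
\end{equation}
The last equality holds by Fubini's theorem. We put~$m_y=0$ for real~$y\notin\{0,\dots,N\}$.

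Let~$W_n^*=\{x\in W:x_n<1/16,\ x_{n+1}>3\}$. On this set the path~$\gamma_*$ is real, and
\begin{equation}\label{sigma}
g_{\gamma_*}-n=\sigma(x):=\sum_{j\le n}\frac{x_j}{1-x_j}+\sum_{j>n}\frac1{1+x_j},\qquad\omega_{\gamma_*}=e^{i\pi\kappa_n}|\omega_{\gamma_*}| .
\end{equation}
The phase comes from~$n$ negative derivatives and~$n(n-1)/2$ negative differences, since~$H>0$. Let~$\nu_n$ be the image under~$\sigma$ of the positive measure~$|\omega_{\gamma_*}|\,dx$ on~$W_n^*$. By~\eqref{key}, its total mass is at most~$C$. Set
\[
s_n(\zeta)=\int_{[0,1]}\frac{\nu_n(d\sigma)}{\sigma-\zeta}.
\]

\begin{prop}\label{split}
The following functions extend holomorphically from the upper half-plane to a disc, with a radius and a bound that do not depend on~$N$:
\begin{enumerate}
\item[(a)] $m(y+\zeta)-m_y(\zeta)$ near~$\zeta=0$, for each fixed real~$y$;
\item[(b)] $m_n(\zeta)-e^{i\pi\kappa_n}s_n(\zeta)$ near~$\zeta=0$, for~$0\le n\le N$.
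\end{enumerate}
\end{prop}
\begin{proof}
(a) We have~$m(z)=\int_0^{i\infty}e^{wz}\,\E e^{-wg_N}\,dw$. Lemma~\ref{cauchy} with~$\gamma=\gamma_2$ gives
\[
m(z)=\sum_{n=0}^Nm_n(z-n)+\int_{W\setminus\bigcup_nW_n}\frac{\omega_\gamma\,dx}{g_\gamma-z}.
\]
In the last integral some~$x_j$ lies in~$[1/8,1]$. There~$\im\gamma\ge1/8$ and~$|1+\gamma|^2\le8$, so~$\im g_\gamma\le-1/64$. By~\eqref{key}, this integral is holomorphic and uniformly bounded for~$\im z>-1/128$.

Let~$d_0$ be the distance from~$y$ to~$\mathbb Z\setminus\{y\}$, and let~$|z-y|<d_0/2$. By Lemma~\ref{sector}, when~$\im z>0$ we may rotate the ray of integration for~$m_n(z-n)$ in~\eqref{mn}. We rotate it to~$\arg w=0$ if~$n>y$, and to~$\arg w=3\pi/4$ if~$n<y$. On the new rays, $\re(w(z-n))\le-d_0|w|/5$ throughout the disc. Thus~$\sum_{n\ne y}m_n(z-n)$ extends to the disc and is bounded there by
\[
2\int_0^\infty\exp\big(-d_0s/5+C\log^2(2+s)\big)\,ds .
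\]

(b) Use~\eqref{mn} with~$\gamma=\gamma_*$. By~\eqref{sigma}, the part of~$W_n^*$ where~$\sigma\le1$ contributes~$e^{i\pi\kappa_n}s_n(\zeta)$. On the rest of~$W_n^*$ we have~$g_\gamma-n>1$. On~$W_n\setminus W_n^*$ some~$x_j$ lies in~$[1/16,1/8]\cup[1,3]$, so~$|\tau_j|\ge1/16$, and~\eqref{args} gives~$\re(g_\gamma-n)\ge1/32$. By~\eqref{key}, these parts are holomorphic and uniformly bounded for~$|\zeta|<1/64$.
\end{proof}

\section{Asymptotic analysis}\label{s8}
We now fix~$n$. The first lemma gives the decay of~$\phi_n$ on the imaginary axis, and the second gives the behavior of~$\nu_n$ near zero.

\begin{lem}\label{decay}
For each finite~$N>n$, the function~$\phi_n(ik)$ decays faster than any power of~$k$ as~$k\to+\infty$. The same is true of~$\limsup_{N\to\infty}|\phi_n(ik)|$.
\end{lem}
\begin{proof}
Let~$k\ge4$, and use~$\gamma_\rho$ with~$\rho=\sqrt k$. On~$W_n$ we have~$|e^{-ik(g_\gamma-n)}|=e^{k\im g_\gamma}\le1$. If~$1+x_{n+1}\le\rho$, then~$\im\tau_{n+1}=-1/(2(1+x_{n+1}))$, so this modulus is at most~$e^{-\sqrt k/2}$. By~\eqref{key},
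\[
|\phi_n(ik)|\le C\mathcal M_\rho^{1/4}\Big(e^{-\sqrt k/2}+\Prob(T_{n+1}\le k^{-1/2})^{1/4}\Big).
\]
For fixed~$N$, the factor~$\mathcal M_\rho$ is bounded, and the second part of Lemma~\ref{tails}(a) applies. In the limit~$N\to\infty$, the first part of that lemma bounds the right-hand side by~$\exp(C_n\log^2k-c\log^3k)$.
\end{proof}

\begin{lem}\label{nu}
For~$N\ge n+2$, the measure~$\nu_n$ has a density~$q_n^N$. As~$\eps\downarrow0$, with~$\ell=\log(1/\eps)$,
\[
\limsup_{N\to\infty}\nu_n([0,\eps])\le e^{-(\theta+o(1))\ell^3},\qquad\liminf_{N\to\infty}q_n^N(\eps)\ge e^{-(\theta+o(1))\ell^3}.
\]
\end{lem}
\begin{proof}
Let~$\eps<1/8$. If~$x\in W_n^*$ and~$\sigma(x)\le\eps$, then~$x_j\le\eps$ for~$j\le n$, and~$\sum_{j>n}(1+x_j)^{-1}\le\eps$. Hence~$G_2(x)\le n+1$, and~$\gamma_*(x_j)\ge x_j-2\eps$ for all~$j$. The proof of Lemma~\ref{weight} then gives~$|\omega_{\gamma_*}|\le C_nH(x-2\eps\one)J(x)$. By Proposition~\ref{H}(b),
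\[
\nu_n([0,\eps])\le C_n\Prob(T_{n+1}\le\eps)^{1-4\eps}.
\]
The upper bound follows from Lemma~\ref{tails}(a).

For the lower bound, put~$y=2/\eps$. Let~$\mathcal B$ be the set of increasing positive tuples $x'=(x_{n+2},\dots,x_N)$ with~$\sum_{j\ge n+2}(1+x_j)^{-1}\le\eps/4$. All their entries exceed~$y$. Define
\[
\mathcal I=\int_{\mathcal B}H(y,\dots,y,x')J(x')\prod_{j\ge n+2}(x_j-y)^{\beta(n+1)}\,dx' .
\]
On the event~$\mathcal E=\{g_N\le\eps/4,\ T_{n+1}>\eps^2\}$, we have~$y<\lambda_1<\dots<\lambda_{n+1}<\eps^{-2}$, and the remaining coordinates lie in~$\mathcal B$. By the monotonicity of~$H$,
\begin{equation}\label{event}
\Prob(\mathcal E)\le\eps^{-2\kappa_{n+1}}\mathcal I .
\end{equation}

To compute~$q_n^N$, replace the variable~$x_{n+1}$ by~$\sigma$. The Jacobian is~$(1+x_{n+1})^2\ge1$. Set~$\sigma=\eps$, and restrict the remaining integration to~$x'\in\mathcal B$ and~$0<x_1<\dots<x_n<\eps/(8n+8)$. Then~$(1+x_{n+1})^{-1}\in[\eps/2,\eps]$, so~$3<x_{n+1}<y$, and the point lies in~$W_n^*$. Monotonicity of~$H$ gives
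\[
|\omega_{\gamma_*}|\ge J(x_1,\dots,x_n)\,H(y,\dots,y,x')J(x')\prod_{j\ge n+2}(x_j-y)^{\beta(n+1)}.
\]
Integrating, we get~$q_n^N(\eps)\ge c_n\eps^{\kappa_n}\mathcal I$. Together with~\eqref{event}, this yields
\[
q_n^N(\eps)\ge c_n\eps^{3\kappa_{n+1}}\big(\Prob(g_N\le\eps/4)-\Prob(T_{n+1}\le\eps^2)\big).
\]
By Lemma~\ref{tails}, the first probability is at least~$e^{-(\theta+o(1))\ell^3}$, while the upper limit of the second is at most~$e^{-(8\theta+o(1))\ell^3}$. The lower bound follows.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{s9}
We use two standard facts about the Stieltjes transform~$\int(\sigma-z)^{-1}\nu(d\sigma)$ of a finite positive measure. If it extends continuously from the upper half-plane to a real interval, then~$\nu$ has a density there, equal to~$1/\pi$ times the imaginary part of the boundary value. If~$\nu$ has a real analytic density near a point, then the transform extends holomorphically across that point.

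\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Passage to~$N=\infty$.} By Proposition~\ref{limit}, the functions~$m$ converge in the upper half-plane to the Stieltjes transform of the law of~$g_\infty$. Fix~$n$. By Lemma~\ref{sector} and Montel's theorem, there is a subsequence along which~$\phi_n$ converges in the open sector~$0<\arg w<3\pi/4$. We may assume that the restrictions of~$\nu_n$ to~$[0,1]$ also converge weakly. We keep the same notation for the limits.

By dominated convergence, $m_n$ converges and is still given by the first integral for it in~\eqref{mn}. The functions~$s_n$ converge too. Since the bounds in Proposition~\ref{split} are uniform, another application of Montel's theorem shows that its conclusions hold for~$N=\infty$. From now on, $N$ may be finite or infinite.

\emph{Regularity.} If~$y$ is not an integer in~$[0,N]$, then~$m$ extends holomorphically across~$y$, by Proposition~\ref{split}(a). So the law of~$g_N$ has a real analytic density near~$y$.

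If~$0\le n<N$, then Lemma~\ref{decay} shows that
\[
m_n(\zeta)=i\int_0^\infty e^{ik\zeta}\phi_n(ik)\,dk
\]
is smooth in the closed upper half-plane. By Proposition~\ref{split}(a), the law has a smooth density near~$n$. For finite~$N$ there is no atom at~$N$, because~$T_1<1$. This proves the existence of~$p_N$ and assertion~(i).

\emph{The local form.} By Proposition~\ref{split}, for each integer~$n$ in~$[0,N]$,
\begin{equation}\label{final}
m(n+\zeta)=e^{i\pi\kappa_n}s_n(\zeta)+(\text{a function holomorphic near }\zeta=0).
\end{equation}
Let~$N=\infty$. Then~\eqref{final} shows that~$s_n$ is smooth up to the real axis near~$0$. So~$\nu_n$ has a smooth density~$q_n\ge0$ on some interval~$[-d,d]$, and~$q_n$ vanishes on~$[-d,0]$. Taking imaginary parts of the boundary values in~\eqref{final} gives~\eqref{local}.

By Lemma~\ref{nu}, weak convergence, and Fatou's lemma,
\[
Q(\eps):=\int_0^\eps q_n(\sigma)\,d\sigma\le e^{-(\theta+o(1))\ell^3},\qquad q_n(\eps)\ge e^{-(\theta+o(1))\ell^3}.
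\]
The second bound is obtained first for almost every~$\eps$, and it extends to all small~$\eps$ by continuity. Extend~$Q$ by zero to the negative half-line. It is then smooth and non-decreasing on~$(-\infty,d]$, with bounded derivatives. The Landau--Kolmogorov inequality on~$(-\infty,\eps]$ gives~$q_n(\eps)\le C_{n,M}Q(\eps)^{1-1/M}$ for every integer~$M\ge2$. This proves~\eqref{asym}, and with it~(iii).

\emph{Failure of analyticity.} Let~$n$ be an integer in~$[0,N]$. The measure~$\nu_n$ gives positive mass to every neighborhood of~$0$. For~$N=\infty$ this follows from~\eqref{asym}, and for finite~$N$ from~$H>0$.

Suppose that~$p_N$ is real analytic at~$n$. Then~$m$ extends holomorphically across~$n$, and by~\eqref{final}, $s_n$ extends to a disc about~$0$. The extension is real on the negative part of the diameter, hence on the whole diameter. So~$\nu_n$ vanishes near~$0$, which is a contradiction. This completes the proof of~(ii).
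\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For~$\beta=1,2,4$ the number~$\kappa_n$ is the integer~$n(n+1)/2$, $n^2$, or~$n(2n-1)$, respectively. So~\eqref{local} becomes
\[
p_\infty(n+\eps)=A_n(\eps)+(-1)^{\kappa_n}q_n(\eps).
\]
Since~$q_n(\eps)=0$ for~$\eps\le0$, the required continuation is~$\widetilde p_n(n+\eps)=A_n(\eps)$. The asymptotic formula is then~\eqref{asym}.
\end{proof}

\end{document}
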